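# A short proof that the LOSS invariant is natural under positive contact surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved that the knot Floer map of a contact $(+n)$-surgery, in a suitable $\mathrm{Spin}^c$ structure, preserves the LOSS invariant. We give a shorter proof. We realize the surgery by puncturing a page and pushing the puncture around the surgery knot. The triangle count then follows from two applications of the observation that makes the LOSS generator a cycle.

## 1. Introduction

Let $L$ and $S$ be disjoint oriented Legendrian knots in a closed contact 3-manifold $(Y,\xi)$, and let $n\ge1$. Write $S^-$ for a negatively stabilized Legendrian push-off of $S$. Perform contact $(+1)$-surgery on $S$ and contact $(-1)$-surgery on $n-1$ parallel copies of $S^-$. The result is the contact $(+n)$-surgery $(Y_n(S),\xi_n^-(S))$ of [DGS].

Let $L_S\subset Y_n(S)$ be the knot induced by $L$, and let $W$ be the 2-handle cobordism from $Y$ to $Y_n(S)$. Assume that $L$ and $L_S$ are null-homologous. Each $\mathrm{Spin}^c$ structure $\mathfrak s$ on $-W$ gives a map
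$$F_{S,\mathfrak s}\colon HFK^-(-Y,L)\to HFK^-(-Y_n(S),L_S)$$
of modules over $\mathbb F[U]$, where $\mathbb F=\mathbb Z/2$. Let $\mathfrak L$ and $\widehat{\mathfrak L}$ be the Legendrian invariants of [LOSS].

**Theorem.** *Suppose that $Y$ is a rational homology sphere or, more generally, that $[S]=0$ in $H_1(Y;\mathbb Q)$. Then there is a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $-W$ such that*
$$F_{S,\mathfrak s}\big(\mathfrak L(Y,\xi,L)\big)=\mathfrak L\big(Y_n(S),\xi_n^-(S),L_S\big).$$
*The same identity holds for $\widehat{\mathfrak L}$ in $\widehat{HFK}$.*

### Previous results

Ozsváth and Stipsicz [OS] proved the case $n=1$, with no condition on $[S]$. The analogue for the contact class follows from work of Baldwin [Ba] and Lisca–Stipsicz [LS], and Mark–Tosun [MT] extended it to rational surgeries.

For rational homology spheres, the theorem is Wan's [W, Theorem 1.1]. His proof is the only one I know. It has three stages.

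1. Stabilize $L$ and $S$ until they are parallel to binding components. This uses the invariance of $\mathfrak L$ under negative stabilization and the Lisca–Stipsicz isomorphism $\xi_n^-(S)\cong\xi_{n+1}^-(S^-)$.
2. Quote the Lisca–Stipsicz identification of $-W$ with a capping-off cobordism.
3. Prove a capping-off theorem for $\mathfrak L$, following Baldwin. This takes an admissibility lemma and a uniqueness lemma for triangles. Each lemma solves the multiplicity equations in two local pictures, with six and five regions.

### What is new

The main simplification is in the triangle count. We split a competing triangle into the small triangle and domains of ordinary Heegaard diagrams, and we read their multiplicities *only along the binding*. The small triangle vanishes there, so one corner equation forces the other summands to vanish. There is no case analysis, and admissibility is a special case of the same lemma.

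We also leave $L$ and $S$ unstabilized and identify the cobordism directly. None of the three results quoted in stages 1 and 2 is used. Nor do we use a capping-off theorem or the case $n=1$. The extension beyond rational homology spheres costs one paragraph.

Several ideas are borrowed. The open book below is of the type used in [LS, MT], and our Heegaard triple differs from Baldwin's by a handleslide. Lemma 1 is the argument of Honda, Kazez and Matić [HKM] that the contact generator is a cycle. Baldwin and Wan also use the $\mathrm{Spin}^c$ constraint, after their local analysis; here it replaces that analysis. Wan's formula for $c_1(\mathfrak s)$ is a separate result, which we do not revisit.

## 2. Background

### Open books

Let $\phi$ be a diffeomorphism of a page $P$ that is the identity near $\partial P$. The manifold $M(P,\phi)$ is $P\times[0,1]$, with $(m,1)\sim(\phi(m),0)$ and with $\{m\}\times[0,1]$ collapsed for each $m\in\partial P$. We identify $P$ with the *top page* $P\times\{\frac12\}$. A bar denotes the copy of a set in the *bottom page* $P\times\{0\}$. The right-handed Dehn twist along $J$ is $\tau_J$.

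We use three standard facts.

**(O1)** The link $L\cup S$ lies on a page of an open book $(P,\phi)$ supporting $\xi$, with page framing equal to contact framing. There are disjoint arcs $a_1,\dots,a_g$ cutting $P$ into a disc, such that $S$ crosses $a_1$ once, $L$ crosses $a_2$ once, and there are no other crossings [OS, §3].

**(O2)** Contact $(\pm1)$-surgery on a Legendrian knot $J$ in a page composes the monodromy with $\tau_J^{\mp1}$ [Et, §2.2].

**(O3)** Let $\delta$ be an arc from $\partial P$ to $S$. Stabilize the open book positively along the arc that follows $\delta$, runs once around parallel to $S$, and returns along $\delta$. Let $k$ be the curve of the new Dehn twist. Then $S$, $k$ and a boundary-parallel curve $B$ bound a pair of pants. For one of the two sides from which $\delta$ can approach $S$, the Legendrian knot $B$ is $S^-$ [BEV, Lemma 6.5 and its proof].

Fact (O3) is the usual way to put a stabilized knot on a page (compare [Et, Lemma 3.3]): $B$ is a parallel copy of $S$ slid over $k$. The slide takes place in the ball where the Hopf band is plumbed. This ball misses $S$, and it misses $L$ if $\delta$ does.

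### The LOSS diagram

A *push-off* of a properly embedded arc is a nearby arc that crosses it once and whose endpoints have moved positively along $\partial P$. The two thin regions between the arcs are the *wedges*. Each wedge runs from the crossing to the binding.

Let $b_i$ be a push-off of $a_i$. On the surface $\partial(P\times[0,\frac12])$ put
$$\alpha_i=a_i\cup\overline{a_i},\qquad \beta_i=b_i\cup\overline{\phi(b_i)}.$$
Place $z$ in the top page outside the wedges. Place $w$ in the wedge at $a_2$ selected by the orientation of $L$. With the curves in the order $(\beta,\alpha)$, this is the *LOSS diagram* of $(-Y,L)$. Its differential counts discs with $n_z=0$, weighted by $U^{n_w}$. The generator $\{a_i\cap b_i\}$ represents $\mathfrak L$, and setting $U=0$ gives $\widehat{\mathfrak L}$ [LOSS].

We write $E(r)$ for the multiplicity of a domain $E$ at a point $r$. **All domains below, including periodic domains and triangles, have multiplicity zero at $z$.**

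**Lemma 1.** *Suppose that two curves of a Heegaard diagram cross the top page as a push-off and its arc, in that order, meeting at $e$. Suppose that the four quadrants at $e$ are the two wedges and two quadrants in the region of $z$. Let $r^\pm$ be points of the binding in the two wedges.*

*If $E\in\pi_2(\mathbf e,\mathbf e')$ with $e\in\mathbf e$ and $E(r^\pm)\ge0$, then $e\in\mathbf e'$ and neither curve appears in $\partial E$.*

*Proof.* The corner equation at $e$ is
$$E(r^+)+E(r^-)=\begin{cases}0,& e\in\mathbf e',\\ -1,& e\notin\mathbf e'.\end{cases}$$
So $e\in\mathbf e'$, and $E$ vanishes in all four quadrants. Since $e$ belongs to both generators, the part of $\partial E$ on either curve is a multiple of the whole curve. It vanishes near $e$, so it is zero. ∎

### The surgery map

We recall the construction from [OSz1, §8], [OSz2, §8] and [OSz3, §§4–5]; see also [OS, §2.3].

**(T1)** Take a diagram $(\Sigma,\beta,\alpha,z,w)$ for $(-Y,L)$ in which $\beta_0$ is a meridian of $S$, and $\alpha,\beta_1,\dots,\beta_g$ describe the exterior of $S$. Let $\gamma$ consist of the surgery slope $\gamma_0$ and small translates of $\beta_1,\dots,\beta_g$. Then $(\Sigma,\gamma,\beta,z,w)$ describes the unknot in $\#^g(S^1\times S^2)$.

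The map $F_{S,\mathfrak s}$ counts holomorphic triangles of index zero in $(\Sigma,\gamma,\beta,\alpha)$ that represent $\mathfrak s$ and have a corner at the top-degree cycle of $(\Sigma,\gamma,\beta)$. They are weighted by $U^{n_w}$. By associativity, isotopies and handleslides of the $\beta$-curves away from the basepoints do not change the map, since they preserve the top-degree class.

**(T2)** Classes $\psi\in\pi_2(\Theta,\mathbf x,\mathbf y)$ and $\psi'\in\pi_2(\Theta,\mathbf x,\mathbf y')$ represent the same $\mathrm{Spin}^c$ structure exactly when
$$\psi'=\psi+E_{\gamma\beta}+E_{\beta\alpha}+E_{\gamma\alpha}.$$
Here $E_{\gamma\beta}$ and $E_{\beta\alpha}$ are periodic domains of the indicated diagrams, and $E_{\gamma\alpha}\in\pi_2(\mathbf y,\mathbf y')$ [OSz1, Proposition 8.5].

**(T3)** A class with a holomorphic representative is nonnegative. A disjoint union of small embedded triangles has index zero and count one. Since we require $n_z=0$, all sums are finite if the triple is *weakly admissible*, meaning that no nonzero sum of doubly periodic domains is nonnegative.

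## 3. The diagram

### Puncturing the page

Start with (O1). Choose $\delta$ parallel to half of $a_1$, approaching $S$ from the side required in (O3). Let $C$ be a small half-disc about $\delta\cap\partial P$ on which $\phi$ is the identity. Remove from the interior of $C$ an open disc $D$ centered on $\delta$, and put $P'=P\setminus D$. Let

- $a_0$ be the part of $\delta$ between $\partial P$ and $\partial D$;
- $B\subset C$ be a circle parallel to $\partial D$;
- $k$ be the band sum of $S$ and $B$ along the rest of $\delta$.

Thus $S$ and $k$ bound an annulus $A\subset P$ containing $D$ and $B$. This annulus crosses $a_1$ once and misses $L,a_2,\dots,a_g$. Put
$$h=\tau_k\,\tau_S^{-1}\,\tau_B^{\,n-1}.$$

Cutting $P'$ along $a_0$ gives back $P$, and $k$ crosses $a_0$ once. So $(P',\phi\tau_k)$ is the stabilization in (O3). By (O2), **the open book $(P',\phi h)$ supports $\xi_n^-(S)$, and the curve $L\subset P'$ is $L_S$.**

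On the unpunctured page $P$, the map $h$ is a disc push [FM, §4.2]. That is, $h=h_1$ for an isotopy $h_t$, supported in $A$, that carries $D$ once around $A$ and spins it $n-1$ times. We take $h_t=\mathrm{id}$ for $t\le\frac12$.

### The triple

For $i\ge0$ let $c_i$ be a push-off of $a_i$ in $P'$. For $i\ge1$ let $b_i$ be a further push-off of $c_i$. Explicitly, take a rectangle $|u|\le1$, $|v|\le3$ about $a_i$, with its sides $u=\pm1$ on the binding, and set
$$a_i=\{v=0\},\qquad c_i=\{v=u\},\qquad b_i=\{v=2u-\tfrac12\}.$$

On $\Sigma=\partial(P'\times[0,\frac12])$ define
$$\begin{aligned}
\alpha_i&=a_i\cup\overline{a_i}, & \gamma_i&=c_i\cup\overline{\phi h(c_i)} &&(i\ge0),\\
\beta_0&=B, & \beta_i&=b_i\cup\overline{\phi(b_i)} &&(i\ge1).
\end{aligned}$$
For each $i\ge0$ the top page contains exactly one point of each of the following kinds:
$$\theta_i\in\gamma_i\cap\beta_i,\qquad x_i\in\beta_i\cap\alpha_i,\qquad y_i\in\gamma_i\cap\alpha_i.$$
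These points form generators $\Theta$, $\mathbf x$ and $\mathbf y$.

Mark the following points on the binding $\partial P'$:

- $p_i^\pm$, in the two wedges between $a_i$ and $c_i$, for $i\ge0$;
- $q_i^\pm$, in the two wedges between $c_i$ and $b_i$, for $i\ge1$.

Put $z$ on $\partial P$, away from $C$ and the arcs. Let $w$ be $p_2^+$ or $p_2^-$, according to the orientation of $L$. Admissibility will be checked in §4.

**Lemma 2.**

*(a) The generator $\mathbf y$ represents $\mathfrak L(L_S)$, and $\mathbf x$ represents $\mathfrak L(L)$.*

*(b) After one handleslide of the $\beta$-curves, the triple has the form in (T1).*

*(c) The top-degree cycle of $(\Sigma,\gamma,\beta)$ is $\Theta$.*

*Proof.* (a) The diagram $(\Sigma,\gamma,\alpha)$ is the LOSS diagram of $(P',\phi h)$.

The double of $C\setminus D$ is a punctured torus in which $\alpha_0$ and $\beta_0$ meet once. The other $\alpha$- and $\beta$-curves miss this torus, because $\phi|_C=\mathrm{id}$. So $(\Sigma,\beta,\alpha)$ is the LOSS diagram of $(P,\phi)$, stabilized in the region of $z$. The stabilization isomorphism adjoins $x_0$ to each generator.

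(b) For $i\ge2$ the arc $c_i$ misses $A$, so $\gamma_i$ is a small translate of $\beta_i$. The moving disc crosses $c_1$ once, so $h(c_1)$ is isotopic to a band sum of $c_1$ and $B$. Hence sliding $\beta_1$ over $\beta_0$ makes it a translate of $\gamma_1$. This slide misses $z$ and $w$.

Among the arcs $c_i$, only $c_0$ meets $\partial D$. So $\alpha,\gamma_1,\dots,\gamma_g$ describe the exterior $X$ of the binding component $\partial D$ in $M(P',\phi h)$. The map $(m,t)\mapsto(h_t(m),t)$ identifies $X$ with the exterior in $Y$ of the knot $K$ traced by the center of $D$. It is the identity for $t\le\frac12$, and $\beta_0$ is a meridian of $K$.

Let $N\subset Y\setminus L$ be a regular neighborhood of
$$(C\times[0,1])\cup(A\times[\tfrac12,1]).$$
The first piece is a ball in $Y$, so $N$ is a solid torus with core $S$. Inside $N$, the knot $K$ is the band sum of a core of $A$ with a small meridian of the binding. That meridian shrinks away across the disc swept out by $a_0$. Hence $K$ is also a core of $N$, and $X$ is the exterior of $S$.

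Filling $X$ along $\gamma_0$ gives $M(P',\phi h)$. The stabilization and contact surgeries that identify this manifold with $Y_n(S)$ all take place in $N$. Thus the two are the same filling of $Y\setminus N$, and $\gamma_0$ is the surgery slope.

(c) By the first paragraph of (b), after an isotopy in the bottom page, each $\gamma_i$ with $i\ge1$ meets the $\beta$-curves only at $\theta_i$ and at one other point of $\beta_i$. One of the wedges at $\theta_i$ continues to a thin bigon from $\theta_i$ to that point. Also $\gamma_0\cap\beta_0=\{\theta_0\}$. So there are $2^g$ generators, and $\Theta$ alone has the highest degree. The homology has rank $2^g$, so the differential vanishes. ∎

## 4. The count

For each $i\ge0$, the curve $\beta_i$ cuts a small triangle with vertices $\theta_i,x_i,y_i$ off one of the wedges at $y_i$. These disjoint triangles form a class $\psi\in\pi_2(\Theta,\mathbf x,\mathbf y)$, which **vanishes along the binding**. Let $\mathfrak s$ be its $\mathrm{Spin}^c$ structure.

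**Lemma 3.** *If $\psi'\in\pi_2(\Theta,\mathbf x,\mathbf y')$ is nonnegative and represents $\mathfrak s$, then $\mathbf y'=\mathbf y$ and $\psi'=\psi$.*

*Proof.* Suppose first that $Y$ is a rational homology sphere. Then $(\Sigma,\beta,\alpha)$ has no nonzero periodic domain, so (T2) gives
$$\psi'=\psi+E_{\gamma\beta}+E_{\gamma\alpha}.\tag{$*$}$$

*Evaluate $(*)$ at $q_i^\pm$.* These points lie in the region of $z$ in $(\Sigma,\gamma,\alpha)$, so both $\psi$ and $E_{\gamma\alpha}$ vanish there. Hence $E_{\gamma\beta}(q_i^\pm)\ge0$. Regard $E_{\gamma\beta}$ as a domain from $\Theta$ to itself in $(\Sigma,\beta,\gamma)$, and apply Lemma 1 at each $\theta_i$ with $i\ge1$. It shows that $\partial E_{\gamma\beta}$ is a combination of $\beta_0$ and $\gamma_0$. These curves meet once, so they are independent in $H_1(\Sigma)$. Therefore $E_{\gamma\beta}=0$.

*Evaluate $(*)$ at $p_i^\pm$.* We now get $E_{\gamma\alpha}(p_i^\pm)\ge0$ for all $i\ge0$. Lemma 1 at each $y_i$ gives $\mathbf y'=\mathbf y$ and $\partial E_{\gamma\alpha}=0$. So $E_{\gamma\alpha}=0$ and $\psi'=\psi$.

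If we assume only that $[S]=0$ in $H_1(Y;\mathbb Q)$, we can still arrange $(*)$. The curve $\beta_0$ does not appear in $\partial E_{\beta\alpha}$, because $\alpha_0$ meets it once and misses all other $\alpha$- and $\beta$-curves. The coefficient of $\beta_1$ is, up to sign, the intersection number of $S$ with the class of $E_{\beta\alpha}$ in $H_2(Y)$, so it is zero too. Every other $\beta_i$ is parallel to $\gamma_i$. Thus $E_{\beta\alpha}$ is a sum of periodic domains of $(\Sigma,\gamma,\beta)$ and $(\Sigma,\gamma,\alpha)$, and it can be absorbed into the other two terms of (T2). ∎

*Proof of the Theorem.* If $E$ is a nonnegative sum of doubly periodic domains, then Lemma 3 applied to $\psi+E$ gives $E=0$. So the triple is weakly admissible, and by Lemma 2(b),(c) it computes $F_{S,\mathfrak s}$.

By Lemma 3 and (T3), only $\psi$ contributes to the image of $\mathbf x$. Its count is one, and $n_w(\psi)=0$ because $w$ lies on the binding. Hence the chain map sends $\mathbf x$ to $\mathbf y$. By Lemma 2(a),
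$$F_{S,\mathfrak s}(\mathfrak L(L))=\mathfrak L(L_S).$$
Setting $U=0$ in the chain-level identity gives the statement for $\widehat{\mathfrak L}$. ∎

Applying the theorem to a Legendrian approximation of a transverse knot gives the transverse version [W, Corollary 1.2].
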